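\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}

\title{A telescoping proof of the concave-function transfer\\
for Lee-type Schatten norm inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xing Li recently proved that the best constant in
$\|\sum_j A_j\|_p\le c\,\|\sum_j|A_j|\,\|_p$ is also the best constant in
$\|f(|\sum_j A_j|)\|_p\le c\,\|\sum_j f(|A_j|)\|_p$ over all nonnegative
concave functions $f$. Li's proof uses complex interpolation of weighted
Schatten norms and the Araki--Lieb--Thirring inequality. We give a short
elementary proof of the full theorem that uses neither. It consists of tangent
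lines, one differentiation of a trace, and a finite telescoping sum.
\end{abstract}

\section{Introduction}

For $A\in M_n(\mathbb C)$, let $|A|=(A^*A)^{1/2}$ and let $\|A\|_p$ be the
Schatten $p$-norm. Fix $m,n\ge1$ and $1\le p\le\infty$. Let $c=c_{p,m,n}$ be
the least constant such that
\begin{equation}\label{lin}
 \Big\|\sum_{j=1}^m B_j\Big\|_p\le c\,\Big\|\sum_{j=1}^m|B_j|\Big\|_p
 \qquad\text{for all }B_1,\dots,B_m\in M_n(\mathbb C).
\end{equation}
Positive summands show that $c\ge1$, and the triangle inequality gives $c\le m$.

\begin{theorem}[Li {\cite[Theorem 1.1]{Li}}]
For every concave $f:[0,\infty)\to[0,\infty)$ and all
$A_1,\dots,A_m\in M_n(\mathbb C)$,
\begin{equation}\label{main}
 \Big\|f\Big(\Big|\sum_{j=1}^m A_j\Big|\Big)\Big\|_p
 \le c_{p,m,n}\,\Big\|\sum_{j=1}^m f(|A_j|)\Big\|_p .
\end{equation}
\end{theorem}

The choice $f(t)=t$ shows that the constant cannot be lowered, so the concave
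and the linear problem have the same best constant. It is not assumed that
$f(0)=0$, or that $f$ is continuous at $0$.

\paragraph{Known results.}
Inequality \eqref{main} holds with constant $1$, in every unitarily invariant
norm, for positive summands (Bourin and Uchiyama \cite{BU}) and for normal
summands (Bourin \cite{Bo}). The question of the best constant for general
summands goes back to Lee \cite{Lee}; see also \cite[Section 2]{AK} and the
survey \cite{BZ}. Sharp linear constants were found in various cases by Lin and
Zhang \cite{LZ}, Tang and Zhang \cite{TZ}, T.~Zhang \cite{Zh} and Qiu
\cite{Qiu}. Li's theorem transfers all of them to concave functions.

To our knowledge, the only previous proof of the theorem is Li's. It first
treats the caps $\min\{t,r\}$. It then writes the $p$th power of a finite
combination of caps as an integral of $p$th powers of caps. Its main step is a
``noncommutative reassembly'' of this integral. That step uses a unital
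completely positive map, a weighted Schatten contraction (proved by the
Russo--Dye theorem and Stein interpolation), and the Araki--Lieb--Thirring
inequality. Finally, a general $f$ is matched with a combination of caps on the
spectra, the case $f(0)>0$ is reached by perturbing the matrices, and
$p=\infty$ is reached by a limit.

\paragraph{What is new.}
Our contribution is the proof. We list the singular values of all the $A_j$ in
one decreasing sequence, and build $\sum_jf(|A_j|)$ from $0$ in this order. Each
move increases the coefficient of one positive matrix. An elementary lemma
bounds the resulting gain in $\|\cdot\|_p^p$, and the gains add up to what is
needed. This telescoping replaces the whole reassembly step. Because we work
directly with tangent lines, the caps, the integral representation and the
reductions on $f$ are not needed either.

Two ingredients come from \cite{Li}, and both are proved again below. One is
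the idea of discarding the largest singular values as a low-rank perturbation
before applying \eqref{lin}. The other is the monotonicity of
$f'_+(t)(f(t)/t)^{p-1}$. Combining tangent lines with summation by parts is the
classical way to prove the Hardy--Littlewood--P\'olya--Karamata inequality.

\paragraph{Prerequisites.}
Besides the singular value decomposition and the scalar Jensen inequality, we
use the following textbook facts; see \cite{Bh} for background.
\begin{enumerate}
\item[(a)] If $\rank(A-B)\le r$, the $(i+r)$th largest singular value of $A$ is
at most the $i$th largest singular value of $B$ (the min--max principle).
\item[(b)] If $0<X\le H$, then $H^{-1}\le X^{-1}$.
\item[(c)] $\frac{d}{dt}\Tr(Y+tX)^p=p\Tr\big[(Y+tX)^{p-1}X\big]$ for $X,Y>0$
and $t\ge0$.
\item[(d)] A concave $f:[0,\infty)\to[0,\infty)$ is nondecreasing. On
$(0,\infty)$ it is continuous, and both its right derivative $f'_+(t)$ and
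$f(t)/t$ are nonnegative and nonincreasing.
\end{enumerate}

\section{The proof}

The case $\alpha=0$ of the following lemma is McCarthy's inequality \cite{Mc}.
We claim no novelty for this slight extension.

\begin{lemma}
Let $X,Y$ be positive semidefinite, $1\le p<\infty$ and $0\le\alpha\le\beta$.
Then
\[
 \|Y+\beta X\|_p^p-\|Y+\alpha X\|_p^p\ \ge\ (\beta^p-\alpha^p)\,\|X\|_p^p .
\]
\end{lemma}

\begin{proof}
By continuity we may assume $X,Y>0$. Let $t>0$ and $H=Y+tX\ge tX$. If $e$ is a
unit vector with $Xe=\lambda e$, then $\langle H^{-1}e,e\rangle\le(t\lambda)^{-1}$
by (b). Since $z\mapsto z^{1-p}$ is convex and nonincreasing, Jensen's
inequality in an eigenbasis of $H$ gives
\[
 \langle H^{p-1}e,e\rangle\ge\langle H^{-1}e,e\rangle^{1-p}\ge(t\lambda)^{p-1}.
\]
Multiply by $p\lambda$ and sum over an orthonormal eigenbasis of $X$. By (c),
this gives $\frac{d}{dt}\Tr H^p\ge p\,t^{p-1}\Tr X^p$. Now integrate from
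$\alpha$ to $\beta$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Take a singular value decomposition of each $A_j$, and list all $N=mn$ singular
values, zeros included, as $s_1\ge\dots\ge s_N$. Thus
\[
 A_j=\sum_{i\in I_j}s_i\,u_iv_i^*,
\]
where $I_1,\dots,I_m$ partition $\{1,\dots,N\}$, and $(u_i)_{i\in I_j}$ and
$(v_i)_{i\in I_j}$ are orthonormal bases of $\mathbb C^n$. Put $P_i=v_iv_i^*$ and
\[
 S=\sum_jA_j,\qquad
 G=\sum_jf(|A_j|)=\sum_{i=1}^Nf(s_i)P_i,\qquad
 T_k=\sum_{i\ge k}s_iP_i ,
\]
with $T_{N+1}=0$. Let $\sigma_1\ge\dots\ge\sigma_n$ be the singular values of
$S$, and set $\sigma_i=0$ for $n<i\le N$. In Steps 1--3 we assume $p<\infty$.

\medskip\noindent
\emph{Step 1: tails.}
Fix $k$ and let $B_j=\sum_{i\in I_j,\,i\ge k}s_iu_iv_i^*$. Then
$\sum_j|B_j|=T_k$, and $S-\sum_jB_j=\sum_{i<k}s_iu_iv_i^*$ has rank at most
$k-1$. By (a) and \eqref{lin},
\begin{equation}\label{tail}
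 \sum_{i\ge k}\sigma_i^p\le\Big\|\sum_jB_j\Big\|_p^p\le c^p\,\|T_k\|_p^p
 \qquad(1\le k\le N).
\end{equation}

\medskip\noindent
\emph{Step 2: tangent lines.}
We choose $0=d_0\le d_1\le\dots\le d_N$ such that, for $1\le k\le N$,
\begin{equation}\label{tangent}
 a_k:=f(s_k)^p-d_k^ps_k^p\ge0
 \qquad\text{and}\qquad
 f(\sigma_k)^p\le a_k+d_k^p\sigma_k^p .
\end{equation}
The function $\varphi(x)=f(x^{1/p})^p$ is nondecreasing on $[0,\infty)$ and
continuous on $(0,\infty)$. Its right derivative at $x=t^p>0$ is
$f'_+(t)(f(t)/t)^{p-1}$, which is nonincreasing by (d). Hence $\varphi$ is
concave on $[0,\infty)$.

If $s_k>0$, let $d_k=\varphi'_+(s_k^p)^{1/p}$. These numbers are nondecreasing
in $k$. Since $\varphi$ lies below its tangent line at $s_k^p$, we have
$f(t)^p\le a_k+d_k^pt^p$ for all $t\ge0$. Taking $t=0$ and $t=\sigma_k$ gives
\eqref{tangent}. If $s_k=0$, let $d_k=d_{k-1}$. Then $T_k=0$, so $\sigma_k=0$ by
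\eqref{tail}, and \eqref{tangent} is trivial.

\medskip\noindent
\emph{Step 3: telescoping.}
For $0\le k\le N$ put
\[
 Y_k=\sum_{i\le k}f(s_i)P_i,\qquad G_k=Y_k+d_kT_{k+1},
\]
so that $G_0=0$ and $G_N=G$. We pass from $G_{k-1}$ to $G_k$ in two moves:
\[
 G_{k-1}=Y_{k-1}+d_{k-1}T_k
 \ \longrightarrow\
 Y_{k-1}+d_kT_k=Y_{k-1}+d_ks_kP_k+d_kT_{k+1}
 \ \longrightarrow\ G_k .
\]
The first move raises the coefficient of $T_k$ from $d_{k-1}$ to $d_k$. The
second raises the coefficient of $P_k$ from $d_ks_k$ to $f(s_k)$; here
$d_ks_k\le f(s_k)$ because $a_k\ge0$. Apply the Lemma to each move. Since
$\|P_k\|_p=1$,
\begin{equation}\label{gain}
 \|G_k\|_p^p-\|G_{k-1}\|_p^p\ \ge\ (d_k^p-d_{k-1}^p)\,\|T_k\|_p^p+a_k .
\end{equation}
Therefore
\begin{align*}
 \|f(|S|)\|_p^p
 &\le\sum_{k=1}^N\big(a_k+d_k^p\sigma_k^p\big)
   &&\text{by \eqref{tangent}}\\
 &=\sum_{k=1}^N\Big(a_k+(d_k^p-d_{k-1}^p)\sum_{i\ge k}\sigma_i^p\Big)
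   &&\text{by summation by parts}\\
 &\le c^p\sum_{k=1}^N\Big(a_k+(d_k^p-d_{k-1}^p)\,\|T_k\|_p^p\Big)
   &&\text{by \eqref{tail} and $c\ge1$}\\
 &\le c^p\,\|G\|_p^p
   &&\text{by \eqref{gain}.}
\end{align*}
This is \eqref{main} for $p<\infty$.

\medskip\noindent
\emph{The case $p=\infty$.}
Here $\|f(|S|)\|_\infty=f(\sigma_1)$. If $\sigma_1\le s_1$, then
$f(\sigma_1)\le f(s_1)\le\|G\|_\infty\le c\|G\|_\infty$, because
$G\ge f(s_1)P_1$. If $\sigma_1>s_1$, put $d=f(\sigma_1)/\sigma_1$. By (d),
$f(s_i)\ge ds_i$ for all $i$, so $G\ge dT_1=d\sum_j|A_j|$. Then \eqref{lin} gives
$f(\sigma_1)=d\|S\|_\infty\le c\,\|dT_1\|_\infty\le c\,\|G\|_\infty$.
\end{proof}

\begin{remark}
The proof uses \eqref{lin} only for the $N$ truncated families $(B_j)$ of
Step~1. So, for given $A_1,\dots,A_m$, inequality \eqref{main} holds for every
$f$ with any constant $c\ge1$ for which these $N$ families satisfy \eqref{lin}.
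For positive summands one may take $u_i=v_i$ and $c=1$, which recovers the
Bourin--Uchiyama inequality for Schatten norms.
\end{remark}

\end{document}
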